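\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^1}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\rs}{\mathbf r_{\mathrm S}^\eps}
\newcommand{\rdiv}{r_{\mathrm{div}}^\eps}
\newcommand{\rc}{r_{\mathrm{CH1}}^\eps}
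\newcommand{\rh}{r_{\mathrm{CH2}}^\eps}
\allowdisplaybreaks

\begin{document}

\title{Sharp Interface Limit of a Stokes/Cahn--Hilliard System: Approximate Solutions without Fractional Order Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abels and Marquardt on approximate solutions of a Stokes/Cahn--Hilliard system in a smooth planar domain. Velocity, pressure and chemical potential are taken to be exact solutions of their elliptic equations. One scalar defect remains, and two alternating corrections make it small to any order. No terms of fractional order are needed, because the Cauchy--Schwarz inequality for the linearized energy shows that the term they were designed to cancel is already an admissible remainder. The same estimate gives the sharp interface limit on the whole time interval on which the limit solution is smooth.
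\end{abstract}

{\small\noindent\textbf{Mathematics Subject Classification:} Primary 76T99; Secondary 35Q35, 35R35, 35B25, 76D45.\\
\textbf{Key words:} Two-phase flow, sharp interface limit, Cahn--Hilliard equation, approximate solutions, spectral estimate.}

\section{Introduction and Overview}

Fix a bounded smooth domain $\Omega\subset\R^2$ and constants $\alpha_0,T_0>0$, and write $\Omega_T=\Omega\times(0,T)$. The Stokes/Cahn--Hilliard system with interface thickness $\eps>0$ is
\begin{equation}\label{SCH}
\begin{aligned}
&-\Delta\bv^\eps+\nabla p^\eps=\mu^\eps\nabla c^\eps,\qquad \Div\bv^\eps=0&&\text{in }\Omega_{T_0},\\
&\partial_tc^\eps+\bv^\eps\cdot\nabla c^\eps=\Delta\mu^\eps,\qquad \mu^\eps=-\eps\Delta c^\eps+\eps^{-1}f'(c^\eps)&&\text{in }\Omega_{T_0},
\end{aligned}
\end{equation}
with the boundary conditions
\begin{equation}\label{BC}
(-2D_s\bv^\eps+p^\eps\mathbf I)\bn_{\partial\Omega}=\alpha_0\bv^\eps,\qquad \mu^\eps=0,\qquad c^\eps=-1\qquad\text{on }\partial\Omega .
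\end{equation}
Here $D_s$ is the symmetric gradient. As in \cite{AM1,AM2}, $f$ is a quartic polynomial with $f(\pm1)=f'(\pm1)=0$ and $f''(\pm1)=\lambda^2$, $\lambda>0$. Thus $f(c)=\frac{\lambda^2}8(c^2-1)^2$, and $\theta_0(\rho)=\tanh(\lambda\rho/2)$ solves $\theta_0''=f'(\theta_0)$. With $\sigma=\frac12\int_\R(\theta_0')^2$, the limit problem is
\begin{equation}\label{sharp}
\begin{aligned}
&-\Delta\bv_0+\nabla p_0=0,\qquad\Div\bv_0=0,\qquad\Delta\mu_0=0&&\text{in }\Omega^\pm(t),\\
&[\bv_0]=0,\qquad[2D_s\bv_0-p_0\mathbf I]\bn=-2\sigma H\bn&&\text{on }\Gamma_t,\\
&\mu_0=\sigma H,\qquad -V+\bv_0\cdot\bn=\tfrac12[\partial_\bn\mu_0]&&\text{on }\Gamma_t,\\
&(-2D_s\bv_0+p_0\mathbf I)\bn_{\partial\Omega}=\alpha_0\bv_0,\qquad\mu_0=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
The simple closed curve $\Gamma_t\subset\Omega$ divides $\Omega$ into its inside $\Omega^+(t)$ and its outside $\Omega^-(t)$. The unit normal $\bn$ points into $\Omega^+(t)$. The curvature $H$, the normal velocity $V$ and the jump $[\,\cdot\,]$ refer to this orientation.

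A solution of \eqref{sharp} on $[0,T_0]$, smooth up to the boundary of each phase, is fixed throughout. Let $d_\Gamma$ be the signed distance to $\Gamma_t$, positive in $\Omega^+(t)$, and let $d_{\mathbf B}=-\operatorname{dist}(\cdot,\partial\Omega)$. We write $\Gamma_t(\delta)=\{|d_\Gamma(\cdot,t)|<\delta\}$ and $\partial\Omega(\delta)=\{x\in\overline\Omega: d_{\mathbf B}>-\delta\}$, and drop the index $t$ for sets in space-time. The number $\delta>0$ is so small that $\operatorname{dist}(\Gamma_t,\partial\Omega)>5\delta$ and that the nearest point projections are smooth on $\Gamma_t(3\delta)$ and $\partial\Omega(\delta)$. Finally, $\xi$ is a smooth cut-off function that equals $1$ on $[-\delta,\delta]$ and $0$ outside $[-2\delta,2\delta]$, and $\gamma=\xi(4d_{\mathbf B})$.

Approximate solutions serve to prove the following convergence result, in which $\nabla^\Gamma$ is the tangential gradient and $H^{-1}=(H^1_0)'$.

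\begin{thm}\label{conv}
Let $M\ge4$ be an integer. There are smooth $c_A^\eps,\bv_A^\eps$, depending only on $M$ and the solution of \eqref{sharp}, which converge to $\pm1$ and $\bv_0$ with all derivatives, locally uniformly in the two phases, and have the following property. If smooth solutions of \eqref{SCH}--\eqref{BC} satisfy $\|(c^\eps-c_A^\eps)|_{t=0}\|_{L^2(\Omega)}=O(\eps^M)$, then there is $K$ such that, for small $\eps$ and $R=c^\eps-c_A^\eps$,
\begin{gather}
\|R\|_{L^\infty(0,T;H^{-1})}\le K\eps^M,\qquad\int_{\Omega_T}\eps|\nabla R|^2+\eps^{-1}f''(c_A^\eps)R^2\dd(x,t)\le K^2\eps^{2M}\label{basic}
\end{gather}
holds with $T=T_0$, and
\begin{align}
\|(\eps^{\frac12}R,\eps^{\frac12}\nabla^\Gamma R,\eps^{\frac32}\partial_\bn R)\|_{L^2(\Gamma(\delta))}+\|(\eps^{-\frac12}R,\eps^{\frac12}\nabla R)\|_{L^2(\Omega_{T_0}\setminus\Gamma(\delta))}&\le K\eps^M,\label{conv2}\\
\|\gamma R\|_{L^\infty(0,T_0;L^2)}+\|\gamma\,(\eps^{\frac12}\Delta R,\eps^{-\frac12}\nabla R,\eps^{-\frac12}R\nabla R)\|_{L^2(\Omega_{T_0})}&\le K\eps^M,\label{conv3}\\
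\|\bv^\eps-\bv_A^\eps\|_{L^1(0,T_0;L^2)}&\le K\eps^M.\label{conv4}
\end{align}
\end{thm}

This contains the result of Abels and Marquardt \cite[Theorem 1.1]{AM1}, restated as \cite[Theorem 1.1]{AM2}. They obtain it on a short time interval, and with rates weaker by $\eps^{1/2}$ in \eqref{conv3} and \eqref{conv4}. The remainder estimates of \cite{AM2} are conditional on a list of bounds for $R$, of which we need only two.

\begin{assumption}\label{ass}
There are $K\ge1$ and times $T_\eps\in(0,T_0]$ such that $R=c^\eps-c_A^\eps$ satisfies \eqref{basic} with $T=T_\eps$ for all small $\eps$.
\end{assumption}

Our main purpose is a simple proof of \cite[Theorem 1.4]{AM2}, which we obtain in the following sharper form.

\begin{thm}[Approximate solutions]\label{main}
Let $M\ge4$ be an integer. For $\eps\in(0,1)$ there are smooth functions $c_A^\eps,\mu_A^\eps,\bv_A^\eps,p_A^\eps$ on $\overline\Omega\times[0,T_0]$ which satisfy \eqref{BC}, converge to $\pm1,\mu_0,\bv_0,p_0$ in the two phases, and have the following property. Let $c^\eps$ belong to a smooth solution of \eqref{SCH}--\eqref{BC}, put $R=c^\eps-c_A^\eps$, and let $\eps^{M-\frac12}\bw_1^\eps$ be the weak solution, in the sense of \eqref{wdef} below, of the Stokes problem with force $-\eps\Div(\nabla c_A^\eps\otimes\nabla R+\nabla R\otimes\nabla c_A^\eps)$. Define the remainders by
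\begin{align*}
-\Delta\bv_A^\eps+\nabla p_A^\eps&=\mu_A^\eps\nabla c_A^\eps+\rs,\qquad\Div\bv_A^\eps=\rdiv,\\
\partial_tc_A^\eps+\big(\bv_A^\eps+\eps^{M-\frac12}\bw_1^\eps|_\Gamma\,\xi(d_\Gamma)\big)\cdot\nabla c_A^\eps&=\Delta\mu_A^\eps+\rc,\\
\mu_A^\eps&=-\eps\Delta c_A^\eps+\eps^{-1}f'(c_A^\eps)+\rh,
\end{align*}
where $\bw_1^\eps|_\Gamma$ is extended constantly along normals. Then $\rdiv=0$ everywhere, and $\rc=0$ in $\partial\Omega(\delta)$. Under Assumption \ref{ass} we have, for small $\eps$ and all $\varphi\in L^\infty(0,T_\eps;H^1(\Omega))$,
\begin{align}
\int_0^{T_\eps}\Big|\int_\Omega\rc\varphi\dd x\Big|\dd t&\le CKT_\eps^{\frac12}\eps^M\|\varphi\|_{L^\infty(0,T_\eps;H^1)},\label{r1}\\
\int_0^{T_\eps}\Big|\int_\Omega\rh R\dd x\Big|\dd t&\le CK\eps^{2M+1},\label{r2}\\
\|\rs\|_{L^2(0,T_\eps;(H^1)')}+\|\rh\nabla c_A^\eps\|_{L^2(0,T_\eps;(H^1)')}&\le C\eps^{M+1},\label{r3}
\end{align}
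with $C$ independent of $\eps$, $T_\eps$ and $K$.
\end{thm}

\begin{rem}
The estimates of \cite[Theorem 1.4]{AM2} follow with $C_K(T,\eps)=CK(T^{1/2}+\eps)$. That statement only asks for some field $\bw_1^\eps$, and Section \ref{constr} already proves it with $\bw_1^\eps=0$. Theorem \ref{main} treats the field intended there, the leading part of the velocity error, with the fractional order height function set to zero. The functions $c_A^\eps,\bv_A^\eps$ are the same in both of our theorems.
\end{rem}

Combining an approximate solution with a spectral estimate is the method of de Mottoni and Schatzman \cite{dMS} and of Alikakos, Bates and Chen \cite{ABC}. Abels and Liu \cite{AL} extended it to a coupling with the Stokes system. The proof in \cite{AM2} matches inner, outer and boundary expansions of all four unknowns, whose existence is taken from the thesis \cite{Ma}. It then adds terms of order $M-\frac12$ to cancel the contribution of $\bw_1^\eps$. These terms solve a nonlinear problem involving $c^\eps$ and are bounded only in weak norms, which causes most of the work. For Navier--Stokes/Allen--Cahn systems, Abels and Fei \cite{AF} simplified this step by a linear ansatz, and Abels, Fei, Liu and Moser \cite{AFLM} moved the leading error into the analysis of the linearized system. Both papers still construct that leading error.

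The present proof differs in two ways. First, the solution operators of the Poisson and Stokes problems preserve a simple class of two-scale functions, so that only $c_A^\eps$ has to be constructed. The idea of obtaining the chemical potential from potential theory while correcting the interface order by order is due to Carlen, Carvalho and Orlandi \cite{CCO}, for the Cahn--Hilliard equation. Second, the contribution of $\bw_1^\eps$ does not have to be cancelled. Lemma \ref{vel} gives an $L^2$ bound for this field that is better by $\eps^{1/2}$ than the $H^1$ bound of \cite{AM1}, and this is exactly the missing factor.

Section \ref{prelim} contains the linear tools, Section \ref{constr} the construction, and Section \ref{rem} the proof of Theorem \ref{main}. Section \ref{secconv}, which is not needed for that theorem, proves Theorem \ref{conv}. Only classical linear elliptic theory and Sobolev inequalities are used without proof.

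\section{Preliminaries}\label{prelim}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\Delta_D$ for the Dirichlet Laplacian, and $\|R\|_{-1}=\|\nabla\Delta_D^{-1}R\|$. The parameter $\eps$ is always small, and the constants in $\lesssim$ are independent of $\eps$ and $t$.

\subsection{Coordinates and Elliptic Background}

Parametrize $\Gamma_t$ smoothly by $X_0(s,t)$, $s\in\T=\R/2\pi\mathbb Z$, with constant speed $\ell(t)$. In the coordinates $x=X_0(s,t)+r\bn(s,t)$ we have $r=d_\Gamma$, $\partial_td_\Gamma=-V$, and
\begin{equation}\label{lap}
\mathrm dx=J\dd r\dd s,\qquad J=\ell(1-Hr),\qquad\Delta=\partial_r^2+\frac{J_r}J\partial_r+(J^{-1}\partial_s)^2 .
\end{equation}
To treat the interface and the boundary together, fix a smooth function $d$ on $\overline\Omega\times[0,T_0]$ with $d=d_\Gamma$ in $\Gamma(2\delta)$, $d=d_{\mathbf B}$ in $\partial\Omega(\delta/2)$, and $\pm d>0$ in $\Omega^\pm(t)$. Its zero set $\Sigma$ consists of $\Gamma$ and $\partial\Omega\times[0,T_0]$. Let $\pi$ be the nearest point projection onto $\Sigma$ at fixed time. Let $\zeta=\zeta_\Gamma+\zeta_{\mathbf B}$ be a cut-off function equal to $1$ near $\Sigma$, with $\zeta_\Gamma=\zeta_\Gamma(r)$ supported in $\Gamma(\delta)$ and $\zeta_{\mathbf B}$ supported in $\partial\Omega(\delta/2)$.

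The \emph{Stokes problem with data} $(\bg,g)$ is
\[
-\Div(2D_s\bv-p\mathbf I)=\bg,\quad\Div\bv=g\quad\text{in }\Omega,\qquad(-2D_s\bv+p\mathbf I)\bn_{\partial\Omega}=\alpha_0\bv\quad\text{on }\partial\Omega.
\]
Its form $\mathfrak a(\bv,\psi)=2\int_\Omega D_s\bv:D_s\psi+\alpha_0\int_{\partial\Omega}\bv\cdot\psi$ is coercive on $H^1(\Omega)^2$ by Korn's inequality, and $\Div\colon H^1\to L^2$ is onto. Hence there is a unique weak solution in $H^1\times L^2$.

We use the classical $H^j$ estimates for this problem and for the Dirichlet problem, also with inhomogeneous boundary data \cite{ADN}, and their versions with an interface. For a measure $g=g^\flat\dd x+\beta\delta_{\Gamma_t}$, where $\delta_{\Gamma_t}$ is arclength, put $|g|_j=\|g^\flat\|_{H^j(\Omega\setminus\Gamma_t)}+\|\beta\|_{H^{j+1/2}(\Gamma_t)}$. Then, for integers $j\ge0$,
\begin{equation}\label{trans}
\|\Delta_D^{-1}g\|_{H^{j+2}(\Omega\setminus\Gamma_t)}\lesssim|g|_j,\qquad\|\bv\|_{H^{j+2}(\Omega\setminus\Gamma_t)}\lesssim|\bg|_j+\|g\|_{H^{j+1}(\Omega\setminus\Gamma_t)}.
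\end{equation}
After a smooth change of variables that makes $\Gamma_t$ stationary, these problems are given by isomorphisms that depend smoothly on $t$. Their solution operators are therefore smooth in $t$.

\subsection{Two-Scale Functions}

A smooth function of $\rho\in\R$ and further variables is \emph{rapidly decreasing} if it and all its derivatives are $O(|\rho|^{-j})$ for every $j$, uniformly in the other variables. A \emph{profile} is a smooth function $U(\rho,x,t,\eps)$ on $\R\times\overline\Omega\times[0,T_0]\times[0,\eps_*]$, for some $\eps_*>0$, such that $\partial_\rho U$ is rapidly decreasing. Fix a smooth $\eta(\rho)$ with $\eta=0$ for $\rho\le0$ and $\eta=1$ for $\rho\ge1$.

\begin{defn}
The class $\cA$ consists of the families $u=(u_\eps)$ of smooth functions on $\overline\Omega\times[0,T_0]$ such that for each $N\ge1$ there is a profile $U$ with
\[
\|u-U(d/\eps,x,t,\eps)\|_{C^N(\overline\Omega\times[0,T_0])}=O(\eps^N).
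\]
We call $u$ \emph{regular} if the profiles can be chosen independent of $\rho$. The \emph{outer} and \emph{inner limits} of $u\in\cA$ are
\[
\bar u=U(\pm\infty,x,t,0)\ \text{ in }\Omega^\pm(t),\qquad\hat u=U(\rho,x,t,0)=\lim_{\eps\to0}u(x+\eps\rho\nabla d,t)\ \text{ for }(x,t)\in\Sigma,
\]
where $\rho\le0$ if $x\in\partial\Omega$. We also set
\[
\cA^1=\{u\in\cA:\nabla u\in\cA\},\qquad\cB=\{g:\eps g\in\cA,\ \overline{\eps g}=0\}.
\]
\end{defn}

We collect some immediate consequences. The class $\cA$ is an algebra of bounded families, and both limits respect products. Away from $\Sigma$, $u\to\bar u$ with all derivatives. If $\partial$ is a derivative in $x$ or $t$, then $\eps\partial u\in\cA$ has outer limit $0$ and inner limit $\partial_\rho\hat u\,\partial d$. Thus
\[
\cA\subset\cB,\qquad\cA\cB\subset\cB,\qquad\partial\cA\subset\cB .
\]
The field $\zeta_\Gamma\partial_s$ annihilates $d$, so it preserves $\cA$. If $u\in\cA^1$, then $\partial_\rho\hat u=0$. In this case $\bar u$ is continuous, $\hat u=\bar u|_\Sigma$, and $u\to\bar u$ in $H^1(\Omega)$. Finally, the trace of any $u\in\cA$ on $\partial\Omega$ is regular, because $d=0$ there. By the $H^j$ estimates, Dirichlet and Stokes problems with regular data have regular solutions.

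The next lemma takes the place of the matching conditions.

\begin{lem}\label{divide}
If $u\in\cA$ and $\bar u=0$, then $\hat u$ is rapidly decreasing and
\[
u-\zeta\,\hat u(d/\eps,\pi x,t)\in\eps\cA .
\]
In particular, $u\in\eps\cA$ if both limits of $u$ vanish.
\end{lem}

\begin{proof}
Write a profile for $u$ as $U_0(\rho,x,t)+\eps U_1$ with a profile $U_1$. Since $\bar u=0$, subtracting $U_0(+\infty,x,t)\eta(\rho)+U_0(-\infty,x,t)\eta(-\rho)$ from $U_0$ does not change its values at $\rho=d/\eps$. So we may assume that $U_0$ is rapidly decreasing. The difference $U_0(\rho,x,t)-\zeta U_0(\rho,\pi x,t)$ vanishes on $\Sigma$, hence equals $d\,U_2$ with $U_2$ rapidly decreasing. At $\rho=d/\eps$ this is $\eps\rho U_2$, and $\rho U_2$ is a profile.
\end{proof}

Consequently every $g\in\cB$ has the form
\begin{equation}\label{Bform}
g=\eps^{-1}\zeta\,\widehat{\eps g}(d/\eps,\pi x,t)+g_1,\qquad g_1\in\cA .
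\end{equation}
It satisfies $|g|\lesssim1+\eps/(\eps^2+d^2)$ and, for each $t$, converges weakly on $\overline\Omega$ to the measure
\[
\lim g=\bar g_1\dd x+\Big(\int\widehat{\eps g}\dd\rho\Big)\delta_\Sigma .
\]

\begin{lem}\label{elliptic}
\begin{enumerate}
\item If $g\in\cB$, then $u=\Delta_D^{-1}g\in\cA^1$ and $\bar u=\Delta_D^{-1}\lim g$.
\item If $\bg\in\cB$ and $g\in\cA$, then the solution of the Stokes problem satisfies $\bv\in\cA^1$ and $p\in\cA$, and $(\bar\bv,\bar p)$ is the weak solution with data $(\lim\bg,\bar g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Once the solutions are known to lie in these classes, their limits are identified by passing to the limit in the weak formulations.

Ad 1. It suffices to find $u_0\in\cA^1$ with zero trace and $\Delta u_0-g\in\eps\cB$. Indeed, iteration then gives elements of $\cA^1$ with zero trace and with error in $\eps^j\cB$, for any $j$. This error is $O(\eps^{j-1-N})$ in $C^N$. By the elliptic estimates, these elements approximate $u$ to any order in any $C^N$.

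The function $U=\int_{-\infty}^\rho(\rho-y)\widehat{\eps g}(y)\dd y$ equals $(a_0+a_1\rho)\eta(\rho)$ up to a rapidly decreasing function, with $a_0,a_1$ smooth on $\Sigma$. Since $\eps\rho=d$, the family $u'=\eps\zeta U(d/\eps,\pi x,t)$ lies in $\cA^1$. By \eqref{Bform}, $g'=g-\Delta u'\in\cA$.

By \eqref{trans}, $w=\Delta_D^{-1}\overline{g'}$ is smooth on each side of $\Gamma$, and $[w]=0$, $[\nabla w]=0$. Extend its two pieces smoothly to $w^\pm$, with $w^+=w^-$ near $\partial\Omega$. Then $w^+-w^-=d^2a_2$ with $a_2$ smooth. The family $u''=w^-+d^2a_2\eta(d/\eps)$ has all derivatives up to order two in $\cA$, and $\overline{\Delta u''}=\overline{g'}$. Thus $g'-\Delta u''\in\eps\cB$. We obtain $u_0$ from $u'+u''$ by subtracting the harmonic extension of its trace, which is regular.

Ad 2. Using the first part, define
\[
p'=\Div\Delta_D^{-1}\bg+2g\in\cA,\qquad\bv'=\Delta_D^{-1}\big(\nabla(p'-g)-\bg\big)\in\cA^1 .
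\]
Then $e=\Div\bv'-g\in\cA$ is harmonic. Its trace is regular, hence so is $e$. Moreover $-\Div(2D_s\bv'-p'\mathbf I)=\bg-\nabla e$, and the traces of $\bv'$, $\nabla\bv'$ and $p'$ are regular. Therefore $(\bv-\bv',p-p')$ solves a Stokes problem with regular interior and boundary data, and is regular.
\end{proof}

\subsection{A Parabolic Equation on the Interface}

For a function $\beta$ on $\Gamma_t\cong\T$ let $G(t)\beta=-\Delta_D^{-1}(\beta\delta_{\Gamma_t})|_{\Gamma_t}$. We say that linear operators $P(t)$ have \emph{order one} if $t\mapsto P(t)\in\mathcal L(H^{j+5/2}(\T),H^{j+3/2}(\T))$ is smooth for every integer $j\ge0$. The following lemma replaces the theory of the linearized Mullins--Sekerka/Stokes system used in \cite{AM2}.

\begin{lem}\label{parab}
If $P$ has order one and $g$ is smooth on $\T\times[0,T_0]$, there is a smooth solution of
\[
2G\partial_th-\sigma\ell^{-2}\partial_s^2h=Ph+g,\qquad h|_{t=0}=0 .
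\]
\end{lem}

\begin{proof}
Let $\mathsf N$ be the Fourier multiplier $\max(|n|,1)$. On $\Gamma_t\times\Gamma_t$, the Green function of $\Omega$ differs from $-\frac1{2\pi}\log|2\sin\frac{s-s'}2|$ by a smooth function of $(s,s',t)$. Hence $G-\frac\ell2\mathsf N^{-1}$ has a smooth kernel. Also $G$ is injective, since $\int_{\Gamma_t}\beta\,G\beta=\|\nabla\Delta_D^{-1}(\beta\delta_{\Gamma_t})\|^2$. By the Fredholm alternative $G$ is invertible, and $G^{-1}-2\ell^{-1}\mathsf N$ is smoothing, smoothly in $t$. The equation becomes
\[
\partial_th+\sigma\ell^{-3}\mathsf N^3h=\tilde Ph+\tilde g,\qquad\tilde P(t)\colon H^{j+5/2}\to H^{j+1/2}.
\]
The multiplier $\exp(-\sigma\mathsf N^3\int_\tau^t\ell^{-3})$ maps $H^{j+1/2}$ to $H^{j+5/2}$ with norm $\lesssim(t-\tau)^{-2/3}$. Thus Duhamel's formula is a contraction on $C([0,T_0];H^{j+5/2})$ for the norm with weight $e^{-C_jt}$, if $C_j$ is large. The fixed point does not depend on $j$, and the equation gives its smoothness in $t$.
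\end{proof}

\section{Construction of Approximate Solutions}\label{constr}

\subsection{Reduction to a Scalar Defect}

\begin{defn}
A family $c\in\cA$ is \emph{admissible} if $\bar c=\pm1$ in $\Omega^\pm(t)$, if $c=-1$ and $\hat c=-1$ on $\partial\Omega$, and if $\hat c=\theta_0(\rho-a(s,t))$ on $\Gamma$ for some smooth $a$. For such $c$ put
\[
\nu[c]=-\eps\Delta c+\eps^{-1}f'(c),
\]
let $(\bv[c],p[c])$ solve the Stokes problem with data $(\nu[c]\nabla c,0)$, and set
\[
\mu[c]=\Delta_D^{-1}(\partial_tc+\bv[c]\cdot\nabla c),\qquad F[c]=\nu[c]-\mu[c].
\]
\end{defn}

Both limits of $\eps\nu[c]\in\cA$ vanish, so $\nu[c]\in\cA$ by Lemma \ref{divide}. Lemma \ref{elliptic} then gives $\bv[c],\mu[c]\in\cA^1$ and $p[c],F[c]\in\cA$. The boundary conditions \eqref{BC} hold exactly, and \eqref{SCH} would hold if the \emph{defect} $F[c]$ were zero.

For $u\in\cA$ define the function $\langle u\rangle=\int_\R\hat u\,\partial_\rho\hat c\dd\rho$ on $\Gamma$, and let $L=-\eps^2\Delta+f''(c)$. Then
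\begin{equation}\label{rules}
\lim(u\,\partial c)=\langle u\rangle\,\partial d\;\delta_{\Gamma_t},\qquad\langle Lu\rangle=0,\qquad\langle u\rangle=2\bar u|_\Gamma\ \text{ if }u\in\cA^1.
\end{equation}
The second identity follows from $\theta_0'''=f''(\theta_0)\theta_0'$ by integration by parts.

\subsection{The Two Corrections}

\begin{lem}[Correcting the profile]\label{profile}
Let $c$ be admissible and $F[c]=\eps^ke$ with $k\ge0$, $e\in\cA$ and $\langle e\rangle=0$. Then there is $b\in\cA$ such that $c^*=c+\eps^{k+1}b$ is admissible and $F[c^*]\in\eps^{k+1}\cA$.
\end{lem}

\begin{proof}
We first find $b\in\cA$ with zero trace and $Lb+e\in\eps\cA$. Let $b_1=-e/\lambda^2$. Then $e_1=e+Lb_1$ satisfies $\bar e_1=0$ and $\langle e_1\rangle=0$. On $\Gamma$, translate $\rho$ by $a$ and put $\vartheta=\theta_0'$. On $\partial\Omega$, put $\vartheta=\exp(\lambda\rho)$. In both cases
\[
B(\rho)=\vartheta(\rho)\int_0^\rho\vartheta(y)^{-2}\int_{-\infty}^y\hat e_1\vartheta\dd y'\dd y
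\]
solves $-B''+f''(\hat c)B=-\hat e_1$. The inner integral is $O(\vartheta(y)(1+|y|)^{-j})$ for every $j$. For $y>0$, which only occurs on $\Gamma$, this uses $\langle e_1\rangle=0$. Since $\vartheta(\rho)/\vartheta(y)\lesssim\exp(-\lambda|\rho-y|)$ for $y$ between $0$ and $\rho$, $B$ decays faster than any power. The same argument applies to its derivatives along $\Sigma$, and the equation controls those in $\rho$.

On $\partial\Omega$ we add $-\hat b_1(0)\vartheta$ to $B$ and cut off in the irrelevant range $\rho>0$. By Lemma \ref{divide}, $b=b_1+\zeta B(d/\eps,\pi x,t)$ satisfies $Lb+e\in\eps\cA$. Its trace is $\eps$ times a regular family, and we subtract the harmonic extension of this trace.

Now $c^*$ is admissible, and $\nu[c^*]=\nu[c]+\eps^k\dot\nu$ with $\dot\nu\in Lb+\eps\cA$. The force in the Stokes problem changes by $\eps^k(\dot\nu\nabla c+\eps\nu[c^*]\nabla b)$. The bracket lies in $\cB$ and has limit zero by \eqref{rules}. Hence the velocity changes by $\eps^k\dot\bv$, where $\dot\bv\in\cA^1$ has outer limit zero. Its inner limit then vanishes too, so $\dot\bv\in\eps\cA$. It follows that $\partial_tc+\bv[c]\cdot\nabla c$ changes by an element of $\eps^{k+1}\cB$, and $\mu[c]$ by an element of $\eps^{k+1}\cA$. Thus $F[c^*]\in\eps^k(e+Lb)+\eps^{k+1}\cA=\eps^{k+1}\cA$.
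\end{proof}

The condition $\langle e\rangle=0$ is achieved by a normal displacement, that is, by a Hanzawa transformation.

\begin{lem}[Correcting the position]\label{shift}
Let $c$ be admissible and $F[c]=\eps^ke$ with $k\ge1$ and $e\in\cA$. Then there is an admissible $c^*$ with $F[c^*]=\eps^ke^*$, $e^*\in\cA$ and $\langle e^*\rangle=0$, where the bracket is formed with $c^*$.
\end{lem}

\begin{proof}
For a smooth $h(s,t)$, to be chosen, let
\[
\bz=\zeta_\Gamma h\bn,\qquad\Phi(x,t)=(x+\eps^k\bz,t),\qquad c^*=c\circ\Phi .
\]
The diffeomorphism $\Phi$ is the identity near $\partial\Omega$, and $(d\circ\Phi^{\pm1}-d)/\eps$ is smooth up to $\eps=0$. So composition with $\Phi^{\pm1}$ preserves $\cA$, $\cA^1$ and outer limits, and it translates inner limits in $\rho$. In particular $c^*$ is admissible.

Write $\nu=\nu[c]$ and $\tilde\nu=\nu[c^*]\circ\Phi^{-1}=\nu+\eps^k\dot\nu$, and use the same notation for $\bv,p,\mu$. Then $F[c^*]\circ\Phi^{-1}=\eps^k(e+\dot\nu-\dot\mu)$. We have to show that $\dot\nu,\dot\mu\in\cA$ and to arrange $\langle e+\dot\nu-\dot\mu\rangle=0$, with the bracket formed with $c$. The functions $c,\tilde\nu,\tilde\bv,\tilde p,\tilde\mu$ satisfy the defining equations with $\partial_i$ replaced by
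\[
\partial_i+\eps^kY_i,\qquad Y_i=\big((\partial_i\bz)\circ\Phi^{-1}\big)\cdot\nabla,\qquad i\in\{t,1,2\}.
\]
Put $Y=(Y_1,Y_2)$, and let $\eps^k\cK$ and $\eps^k\cK'$ be the resulting changes of $\Delta$ and $2\Div D_s$. The operators $\cK,\cK'$ have order two and regular coefficients, so they map $\cA^1$ to $\cB$.

\emph{Step 1: the change of $\nu$.} We have $\dot\nu=-\eps\cK c$. Near $\Gamma$, $\Phi$ is the map $r\mapsto r+\eps^kh$. With $\tilde J=J(r-\eps^kh,s,t)$, formula \eqref{lap} gives
\[
\eps^k\cK=\Big(\frac{\tilde J_r}{\tilde J}-\frac{J_r}J\Big)\partial_r+\big(\tilde J^{-1}(\partial_s+\eps^kh_s\partial_r)\big)^2-(J^{-1}\partial_s)^2 .
\]
The only term of $\cK$ with two normal derivatives is $\eps^k\tilde J^{-2}h_s^2\partial_r^2$. Since $k\ge1$, we get $\dot\nu\in\cA$. On $\Gamma$ we have $J=\ell$, $J_s=0$ and $(J_r/J)_r=-H^2$. The inner limit of $\dot\nu$ is therefore $-(\ell^{-2}h_{ss}+H^2h)\theta_0'(\rho-a)$ plus a multiple of $\theta_0''(\rho-a)$, which comes from $\partial_s\partial_rc$ and $\partial_r^2c$. As $\int\theta_0'\theta_0''=0$,
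\begin{equation}\label{dotnu}
\langle\dot\nu\rangle=-2\sigma(\ell^{-2}h_{ss}+H^2h).
\end{equation}

\emph{Step 2: the change of $\mu$.} Subtracting the equations for $\bv,p,\mu$, we find that $(\dot\bv,\dot p)$ solves the Stokes problem with data
\[
\big(\dot\nu\nabla c+\tilde\nu Yc-Y\tilde p+\cK'\tilde\bv,\ -Y\cdot\tilde\bv\big)\in\cB\times\cA,
\]
and that
\[
\dot\mu=\Delta_D^{-1}\big(Y_tc+\dot\bv\cdot\nabla c+\tilde\bv\cdot Yc-\cK\tilde\mu\big).
\]
Lemma \ref{elliptic} gives $\dot\bv\in\cA^1$, $\dot p\in\cA$, and then $\dot\mu\in\cA^1$. Since $k\ge1$, we may now drop the tildes and put $\eps=0$ in the coefficients of $Y_i,\cK,\cK'$ when we compute the limits of these data. By \eqref{rules},
\[
\lim\dot\nu\nabla c=\langle\dot\nu\rangle\bn\,\delta_{\Gamma_t},\qquad\lim\dot\bv\cdot\nabla c=2\,\overline{\dot\bv}\cdot\bn\,\delta_{\Gamma_t},\qquad\lim Y_tc=2\big(h_t+(\partial_ts)h_s\big)\delta_{\Gamma_t}.
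\]
Each remaining term is a sum of products of $h$, $h_s$ or $h_{ss}$ with a fixed measure, whose densities are piecewise smooth in $\Omega$ and smooth on $\Gamma$. The divergence datum contains only $h$ and $h_s$. Using \eqref{dotnu} and applying \eqref{trans}, first to $\overline{\dot\bv}$ and then to $\overline{\dot\mu}$, we obtain
\[
\tfrac12\langle\dot\mu\rangle=\overline{\dot\mu}|_\Gamma=-2G\partial_th+Ph
\]
with $P$ of order one.

\emph{Step 3: the choice of $h$.} The condition $\langle e+\dot\nu-\dot\mu\rangle=0$ now reads
\[
2G\partial_th-\sigma\ell^{-2}h_{ss}=(P+\sigma H^2)h-\tfrac12\langle e\rangle,
\]
and Lemma \ref{parab} provides a solution.
\end{proof}

\subsection{Approximate Solutions of Arbitrary Order}

\begin{prop}\label{approx}
For every $N\ge1$ there is an admissible $c$ with $F[c]\in\eps^N\cA$ such that $\bv[c],p[c],\mu[c]$ have the outer limits $\bv_0,p_0,\mu_0$. Moreover, $\nabla\nu[c]$ and $\nabla\bv[c]$ are bounded, and
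\begin{equation}\label{gradc}
|c^2-1|\lesssim e^{-\lambda|d_\Gamma|/\eps}+\eps,\qquad|\nabla c|\lesssim\frac\eps{\eps^2+d_\Gamma^2}.
\end{equation}
\end{prop}

\begin{proof}
For smooth $a$ let $c_a=\zeta_\Gamma\theta_0(d/\eps-a)+(1-\zeta_\Gamma)\operatorname{sign}d_\Gamma$. We start from $c_a$ with $a=0$. Near $\Gamma$ we then have $\nu=-\theta_0'(d/\eps)\Delta d$, so $\langle\nu\rangle=2\sigma H$. The Stokes force has the limit $2\sigma H\bn\,\delta_{\Gamma_t}$, and \eqref{sharp} gives $(\bar\bv,\bar p)=(\bv_0,p_0)$. Next, $\Delta\bar\mu=2(-V+\bv_0\cdot\bn)\delta_{\Gamma_t}$, so $\bar\mu=\mu_0$. Therefore $\langle F\rangle=2\sigma H-2\mu_0|_\Gamma=0$.

Apply Lemma \ref{profile} with $k=0$, and then Lemmas \ref{shift} and \ref{profile} in turn for $k=1,\dots,N-1$. None of these steps changes $\langle\nu\rangle$, so the outer limits remain $\bv_0,p_0,\mu_0$. The gradients of $\bv[c]$ and $\nu[c]$ are bounded because $\bv[c]\in\cA^1$ and $\nu[c]\in\mu[c]+\eps\cA\subset\cA^1$.

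By Lemma \ref{divide}, the final $c$ equals $c_a+\eps b$ for some smooth $a$ and some $b\in\cA$. Since $\nabla b\in\cB$, this gives \eqref{gradc}, except for the gradient bound near $\partial\Omega$. On $\partial\Omega$ we have $-\hat b''+\lambda^2\hat b=\hat\nu=\bar\mu=0$ and $\hat b(0)=0$. As $\hat b$ is bounded, it vanishes there. Hence $\zeta_{\mathbf B}b\in\eps\cA$, and $\nabla c=O(\eps)$ near $\partial\Omega$.
\end{proof}

From now on we fix $c$ as in Proposition \ref{approx} with $N=M+2$, omit the argument $[c]$, and define
\[
(c_A^\eps,\mu_A^\eps,\bv_A^\eps,p_A^\eps)=(c,\mu,\bv,p).
\]
For those $\eps\in(0,1)$ that are not small no estimate is claimed, and we may take $(-1,0,0,0)$.

\section{Estimates for the Remainder Terms}\label{rem}

\subsection{The Spectral Estimate}

Fix $t$ and consider the form
\[
q(R,S)=\int_\Omega\eps\nabla R\cdot\nabla S+\eps^{-1}f''(c)RS\dd x .
\]
Let $\phi=\zeta_\Gamma\partial_rc$. Then $\phi,\phi_s,\eps\phi_r\in\cB$, so on each normal segment $|r|<\delta$
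\begin{equation}\label{phi}
\eps\int\phi^2\dd r\to2\sigma,\qquad\int\zeta_\Gamma\phi J\dd r\to2\ell,\qquad\int|\phi|+\eps\phi_s^2+\eps^3\phi_r^2\dd r\lesssim1,
\end{equation}
uniformly in $(s,t)$. Decompose $R\in H^1(\Omega)$ as
\[
R=Z(s)\phi+W,\qquad\int_{-\delta}^\delta W\phi\dd r=0\quad\text{for all }s.
\]
Then $W=R$ outside $\Gamma_t(\delta)$, and $\|Z\phi\|+\|W\|\lesssim\|R\|$. The next lemma is a version of the spectral estimate of Chen \cite{Ch} and of its refinements in \cite{AL,AM1}. We include a direct proof.

\begin{lem}\label{spec}
There is $\Lambda>0$ such that $E(R)=q(R,R)+\Lambda\|R\|_{-1}^2$ satisfies
\[
\|R\|_{-1}^2+\|Z\|_{H^1(\T)}^2+\eps^{-1}\|W\|^2+\eps\|\nabla W\|^2\lesssim E(R)\qquad\text{for all }R\in H^1(\Omega).
\]
In particular, by \eqref{phi},
\begin{equation}\label{Rbounds}
\|R\|_{L^1(\Omega)}+\eps^{\frac12}\|R\|+\eps^{\frac12}\|\nabla^\Gamma R\|_{L^2(\Gamma_t(\delta))}+\eps^{\frac32}\|\nabla R\|\lesssim E(R)^{\frac12}.
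\end{equation}
\end{lem}

\begin{proof}
Let $q_s(R)=\int_{-\delta}^\delta(\eps R_r^2+\eps^{-1}f''(c)R^2)J\dd r$.

\emph{Step 1.} We claim that $q_s(W)\gtrsim\int(\eps W_r^2+\eps^{-1}W^2)\dd r$. Otherwise there are $\eps_n\to0$, convergent $(s_n,t_n)$, and functions $W_n$ of $\rho=r/\eps_n$, orthogonal to $\phi$, with
\[
\int(W_n'^2+\lambda^2W_n^2)J\dd\rho=1,\qquad\limsup\int(f''(c)-\lambda^2)W_n^2J\dd\rho\le-1 .
\]
A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $W_*\in H^1(\R)$. By \eqref{gradc}, the second integral and the orthogonality relation pass to the limit. Hence $W_*\ne0$, $W_*\perp\hat c'$, and $\int W_*'^2+f''(\hat c)W_*^2\le0$. The last integral equals $\int\hat c'^2\,((W_*/\hat c')')^2$. So $W_*$ is a multiple of $\hat c'$, a contradiction.

\emph{Step 2.} Let $\mathcal L=-\eps J^{-1}\partial_rJ\partial_r+\eps^{-1}f''(c)$. Differentiating the definition of $\nu$ gives
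\[
\mathcal Lc_r=\nu_r+\eps(J_r/J)_rc_r+\eps\partial_r(J^{-1}\partial_s)^2c=O(1).
\]
Thus $\mathcal L\phi=O(1)$, and
\[
q_s(R)=q_s(W)+\int(2ZW+Z^2\phi)\,\mathcal L\phi\,J\dd r\ge\tfrac12q_s(W)-CZ^2 .
\]
Differentiating the decomposition and the orthogonality relation in $s$, we find
\[
W_s=R_s-Z'\phi-Z\phi_s,\qquad Z'\int\phi^2\dd r=\int(R_s\phi-Z\phi\phi_s+W\phi_s)\dd r .
\]
By \eqref{phi}, $Z'^2+\eps\int W_s^2\dd r\lesssim Z^2+\eps\int(R_s^2+W^2)\dd r$. Outside $\Gamma_t(\delta)$ we have $f''(c)\ge\lambda^2/2$. Altogether,
\[
A^2:=\|Z\|_{H^1}^2+\eps^{-1}\|W\|^2+\eps\|\nabla W\|^2\le Cq(R,R)+C'\|Z\|_{L^2}^2 .
\]

\emph{Step 3.} Pairing $R$ with $\zeta_\Gamma Z\in H_0^1(\Omega)$ and using \eqref{phi} gives $\|Z\|_{L^2}^2\lesssim\|R\|_{-1}A+\eps^{1/2}A^2$. Young's inequality completes the proof.
\end{proof}

\subsection{The Leading Error in the Velocity}

Let $V_0=\{\psi\in H^1(\Omega)^2:\Div\psi=0\}$. For smooth $R$ with $R=0$ on $\partial\Omega$, define $\bw=\bw(R)\in V_0$ by
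\begin{equation}\label{wdef}
\mathfrak a(\bw,\psi)=\eps\int_\Omega(\nabla c\otimes\nabla R+\nabla R\otimes\nabla c):\nabla\psi\dd x\qquad\text{for all }\psi\in V_0 .
\end{equation}
In Theorem \ref{main}, $\eps^{M-\frac12}\bw_1^\eps=\bw(c^\eps-c)$. The right-hand side of \eqref{wdef} is essentially $q(R,\psi\cdot\nabla c)$. Here $\psi\cdot\nabla c$ is an inner variation of $c$, and on such variations $q$ stays bounded as $\eps\to0$; compare \cite{Le}.

\begin{lem}\label{vel}
We have $\|\bw\|+\eps^{1/2}\|\bw\|_{H^1(\Omega)}\lesssim E(R)^{1/2}$.
\end{lem}

\begin{proof}
We sum over repeated indices. Testing
\begin{equation}\label{transl}
-\eps\Delta\partial_ic+\eps^{-1}f''(c)\partial_ic=\partial_i\nu
\end{equation}
with $R\psi_i$ gives $\int R\,\psi\cdot\nabla\nu=q(R\psi_i,\partial_ic)$. Therefore
\begin{equation}\label{ident}
q(R,\psi\cdot\nabla c)-\int_\Omega R\,\psi\cdot\nabla\nu=\eps\int_\Omega\partial_j\psi_i\,(\partial_jR\,\partial_ic-R\,\partial_{ij}c)=\mathfrak a(\bw,\psi).
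\end{equation}
The last step uses $\int\partial_j\psi\cdot\nabla(R\,\partial_jc)=0$.

Now fix $i$ and let $g\in H^1(\Omega)$. Testing \eqref{transl} with $g^2\partial_ic$ gives
\[
q(g\partial_ic,g\partial_ic)=\int_\Omega\eps(\partial_ic)^2|\nabla g|^2+g^2\partial_ic\,\partial_i\nu\dd x+\eps\int_{\partial\Omega}g^2\,\partial_ic\,\partial_\bn\partial_ic .
\]
By \eqref{gradc} and the trace theorem, $\int|\nabla c|\,u^2\lesssim\|u\|_{H^1}^2$ for every $u\in H^1(\Omega)$. Furthermore $\eps|\nabla c|^2\lesssim|\nabla c|\lesssim\eps^{-1}$ in $\Omega$, and $\eps|\nabla c||\nabla^2c|\lesssim1$ on $\partial\Omega$. Finally, $\|g\partial_ic\|_{-1}=\|\partial_i(gc)-c\,\partial_ig\|_{-1}\lesssim\|g\|_{H^1}$. Hence
\[
E(g\partial_ic)^{\frac12}\lesssim\min\big(\|g\|_{H^2},\eps^{-\frac12}\|g\|_{H^1}\big).
\]
The quadratic form $E$ is positive and dominates $\|\cdot\|_{-1}^2$. The Cauchy--Schwarz inequality thus gives $|q(R,S)|\lesssim E(R)^{1/2}E(S)^{1/2}$. The second term in \eqref{ident} is at most $C\min(\|R\|_{L^1}\|\psi\|_\infty,\|R\|\|\psi\|)$. With \eqref{Rbounds} we conclude that
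\[
|\mathfrak a(\bw,\psi)|\lesssim E(R)^{\frac12}\min\big(\|\psi\|_{H^2},\eps^{-\frac12}\|\psi\|_{H^1}\big).
\]
The choice $\psi=\bw$ gives the $H^1$ bound. For the $L^2$ bound we use duality. If $\psi$ solves the Stokes problem with data $(\bw,0)$, then $\mathfrak a(\bw,\psi)=\|\bw\|^2$ and $\|\psi\|_{H^2}\lesssim\|\bw\|$.
\end{proof}

\subsection{Estimating the Remainder}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\bw=\bw(R)$ and $\xi=\xi(d_\Gamma)$. By construction, \eqref{BC} holds and
\[
\rs=F\nabla c,\qquad\rdiv=0,\qquad\rh=-F,\qquad\rc=\xi\,\bw|_\Gamma\cdot\nabla c .
\]
In particular $\rc$ vanishes outside $\Gamma(2\delta)$. Assumption \ref{ass} gives $\int_0^{T_\eps}E(R)\dd t\lesssim K^2\eps^{2M}$. Since $|F|\lesssim\eps^{M+2}$ and $|\nabla c|\lesssim\eps^{-1}$, we obtain \eqref{r3}, and \eqref{r2} follows from \eqref{Rbounds}.

For \eqref{r1} we split $\bw|_\Gamma=\bw+(\bw|_\Gamma-\bw)$. As $\Div\bw=0$,
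\[
\Big|\int_\Omega\xi\varphi\,\bw\cdot\nabla c\Big|=\Big|\int_\Omega c\,\bw\cdot\nabla(\xi\varphi)\Big|\lesssim\|\bw\|\,\|\varphi\|_{H^1}.
\]
On each normal segment $I=(-2\delta,2\delta)$ we have $|\bw|_\Gamma-\bw|\le|r|^{1/2}\|\partial_r\bw\|_{L^2(I)}$ and $|\varphi|\lesssim\|\varphi\|_{H^1(I)}$. Moreover $\int_I|r|^{1/2}|\nabla c|\dd r\lesssim\eps^{1/2}$ by \eqref{gradc}. Integrating over $s$ and using Lemma \ref{vel}, we get
\[
\Big|\int_\Omega\rc\varphi\Big|\lesssim\big(\|\bw\|+\eps^{\frac12}\|\bw\|_{H^1}\big)\|\varphi\|_{H^1}\lesssim E(R)^{\frac12}\|\varphi\|_{H^1}.
\]
H\"older's inequality in time gives \eqref{r1}.
\end{proof}

\section{The Sharp Interface Limit}\label{secconv}

We finally show that these approximate solutions do what those of \cite{AM2} were built for. We use the planar interpolation inequalities
\[
\|g\|_{L^3}^3\lesssim\|g\|^2\|g\|_{H^1},\qquad\|g\|_{L^4}^4\lesssim\|g\|^2\|g\|_{H^1}^2,\qquad\|g\|_\infty^2+\|\nabla g\|^2\lesssim\|g\|\|\Delta g\|,
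\]
the last one for $g\in H^2\cap H_0^1$.

\begin{proof}[Proof of Theorem \ref{conv}]
The convergence of $c$ and $\bv$ is part of Proposition \ref{approx}. Put $\bu=\bv^\eps-\bv$, $m=\mu^\eps-\mu$ and $g=f'(c+R)-f'(c)$. Then $R=m=0$ on $\partial\Omega$, and
\begin{equation}\label{err}
\partial_tR+\bv\cdot\nabla R+\bu\cdot\nabla c^\eps=\Delta m,\qquad m=-\eps\Delta R+\eps^{-1}g+F .
\end{equation}
The convective terms can also be written as $\bv^\eps\cdot\nabla R+\bu\cdot\nabla c$. Let $E=E(R)$ and $D=E+\eps^5\|\Delta R\|^2$. We work on the maximal time interval, starting at $0$, on which
\begin{equation}\label{boot}
\|R\|_{-1}+\eps^2\|R\|\le\eps^{15/4}.
\end{equation}

\emph{Step 1: the velocity.} Since $f(c^\eps)=f(c)=0$ on $\partial\Omega$, the gradients of these functions drop out of the weak Stokes equations. So $\mathfrak a(\bu,\psi)=-\eps\int(\Delta c^\eps\nabla c^\eps-\Delta c\nabla c)\cdot\psi$ for $\psi\in V_0$. The gradients of $c$ and $R$ are normal to $\partial\Omega$, and integration by parts gives
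\[
\mathfrak a(\bu-\bw(R),\psi)=-\eps\int_\Omega\Delta R\,\nabla R\cdot\psi-\eps\int_{\partial\Omega}\partial_\bn R\;\nabla c\cdot\psi .
\]
On $\partial\Omega$ we have $|\nabla c|\lesssim\eps$, and $\|\partial_\bn R\|_{L^2(\partial\Omega)}^2\lesssim\|\nabla W\|\|\Delta R\|\lesssim\eps^{-3}D$. Duality and Lemma \ref{vel} give $\|\bu\|\lesssim D^{1/2}+\eps\|\Delta R\|\|\nabla R\|$. Now use \eqref{Rbounds}, $\|R\|_\infty\lesssim\|\Delta R\|$, and $\|R\|_\infty\|\nabla R\|\lesssim\|R\|\|\Delta R\|\le\eps\|\Delta R\|$. The result is
\begin{equation}\label{omega}
\omega:=(1+\|R\|_\infty)\|\bu\|\lesssim D^{\frac12}+\eps^{-3}D .
\end{equation}

\emph{Step 2: the $H^{-1}$ estimate.} Testing \eqref{err} with $\chi=-\Delta_D^{-1}R$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|R\|_{-1}^2+\int mR=\int R\,\bv\cdot\nabla\chi+\int c^\eps\bu\cdot\nabla\chi .
\]
With $\xi=\xi(d_\Gamma)$ we have $\int R\,\xi\bv\cdot\nabla\chi=\int\nabla(\xi\bv):(\nabla\chi\otimes\nabla\chi-\frac12|\nabla\chi|^2\mathbf I)$ and $(1-\xi)R=(1-\xi)W$. So the right-hand side is at most $C(\|R\|_{-1}+\|W\|+\omega)\|R\|_{-1}$. On the left, $\int mR\ge q(R,R)-C\eps^{-1}\|R\|_{L^3}^3-C\eps^ME^{1/2}$, because $f^{(4)}>0$. By Lemma \ref{spec} and $\|R\|^2\le\|R\|_{-1}\|\nabla R\|$,
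\[
\|R\|_{L^3}^3\lesssim\big(\|Z\phi\|_\infty+\|W\|_{H^1}\big)\|R\|^2\lesssim\eps^{-1}E^{\frac12}\|R\|^2\lesssim\eps^{-\frac52}\|R\|_{-1}E .
\]
Together with \eqref{boot} and \eqref{omega}, this yields
\begin{equation}\label{e1}
\frac{\mathrm d}{\mathrm dt}\|R\|_{-1}^2+2E\le C\Big(\|R\|_{-1}^2+(\|R\|_{-1}+\eps^M)D^{\frac12}+\eps^{\frac14}D\Big).
\end{equation}

\emph{Step 3: the $L^2$ estimate.} Testing \eqref{err} with $R$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|R\|^2+\eps\|\Delta R\|^2=-\eps^{-1}\int\nabla g\cdot\nabla R-\int R\,\bu\cdot\nabla c+\int F\Delta R .
\]
We have
\begin{equation}\label{gradg}
\nabla g=f''(c+R)\nabla R+O\big((|R|+R^2)|\nabla c|\big)
\end{equation}
and $f''(c+R)\ge\lambda^2R^2-C$. Hence $-\nabla g\cdot\nabla R\le C(|\nabla R|^2+\eps^{-2}R^2)$, and the first term on the right is at most $C\eps^{-4}E$. The second is at most $C\eps^{-1}\|R\|\omega\lesssim\eps^{-3}D$, since $\|R\|\lesssim\min(\eps^{-1/2}D^{1/2},\eps)$. Therefore
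\begin{equation}\label{e2}
\eps^4\frac{\mathrm d}{\mathrm dt}\|R\|^2+2\eps^5\|\Delta R\|^2\le C\big(E+\eps D+\eps^MD^{\frac12}\big).
\end{equation}
Add $\kappa$ times \eqref{e2} to \eqref{e1}, with a small fixed $\kappa>0$. For $y=\|R\|_{-1}^2+\kappa\eps^4\|R\|^2$ we get $y'+\kappa D\le C(y+\eps^{2M})$. By Gronwall's inequality,
\begin{equation}\label{final}
\sup y+\int D\dd t\lesssim\eps^{2M}.
\end{equation}
Since $M\ge4$, this strictly improves \eqref{boot}, so the time interval is all of $[0,T_0]$. Now \eqref{basic}, \eqref{conv2} and \eqref{conv4} follow from \eqref{final}, Lemma \ref{spec} and \eqref{omega}. We also have $\|R\|\lesssim\eps^2$ and $\int_0^{T_0}\omega\dd t\lesssim\eps^M$.

\emph{Step 4: the estimate near $\partial\Omega$.} Test \eqref{err} with $\gamma^2R$. On the support of $\gamma$ we have $R=W$, $|\nabla c|\lesssim1$ and $f''(c+R)\ge\frac{\lambda^2}4(1+R^2)-CR^2$. The convective terms are bounded by $C(\|W\|^2+\|\gamma R\|\omega)$. Expanding $\Delta(\gamma^2R)$ and integrating the term with $\Delta R\,R\,\Delta\gamma^2$ by parts, we find
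\[
\int(-\eps\Delta R+F)\Delta(\gamma^2R)\le-\frac\eps2\|\gamma\Delta R\|^2+C(E+\eps^{2M}).
\]
By \eqref{gradg} and Young's inequality,
\[
-\int\nabla g\cdot\nabla(\gamma^2R)\le-\frac{\lambda^2}8\int\gamma^2(1+R^2)|\nabla R|^2+C\big(\|W\|^2+\|W\|_{L^4}^4+\|\gamma R\nabla R\|^2\big).
\]
Since $\|R\|\lesssim\eps^2$, we have $\eps^{-1}(\|W\|^2+\|W\|_{L^4}^4)\lesssim E$ and
\[
\eps^{-1}\|\gamma R\nabla R\|^2\lesssim\eps^{-1}\|R\|^2\|\Delta(\gamma R)\|\|\Delta R\|\lesssim\big(\eps^{\frac12}\|\gamma\Delta R\|+E^{\frac12}\big)D^{\frac12}.
\]
Combining these bounds gives
\[
\frac{\mathrm d}{\mathrm dt}\|\gamma R\|^2+\frac\eps2\|\gamma\Delta R\|^2+\frac{\lambda^2}{4\eps}\int\gamma^2(1+R^2)|\nabla R|^2\le C\big(D+\eps^{2M}+\|\gamma R\|\omega\big).
\]
We integrate in time and absorb $\sup_t\|\gamma R\|$ by Young's inequality. This proves \eqref{conv3}.
\end{proof}

\end{document}
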